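# A short proof that Stahl's compact set of minimal capacity exists, for every germ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a meromorphic germ at infinity. We prove that among the compact sets outside which $f$ has a single-valued meromorphic continuation, there is one of least logarithmic capacity. Komlov recently found an error in Stahl's proof of this statement. He proved it for germs that continue along all paths avoiding a polar compact set, and left the general case open. We give a short elementary proof of Komlov's theorem, based on two lemmas about circles. With a different last step, the same lemmas settle the general case.

## 1. Introduction

Let $f$ be a meromorphic germ at $\infty$. A compact set $K\subset\mathbb C$ is *admissible* if $\widehat{\mathbb C}\setminus K$ is connected and $f$ extends to a single-valued meromorphic function $f_K$ on it. Put
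$$c_0=\inf\{\operatorname{cap}K: K\text{ admissible}\},$$
where $\operatorname{cap}$ is logarithmic capacity. Stahl's theory of Padé approximation begins with the assertion that this infimum is attained.

**Theorem 1** (Komlov [4, Theorem 1]). *Let $E\subset\mathbb C$ be a polar compact set. Suppose that $f$ continues meromorphically along every path in $\widehat{\mathbb C}\setminus E$ that starts at $\infty$. Then there is an admissible set $S$ with $\operatorname{cap}S=c_0$.*

Komlov also assumes that the continuation is multivalued, which we do not need. In fact no hypothesis on $f$ is needed.

**Theorem 2.** *For every meromorphic germ $f$ at $\infty$ there is an admissible set $S$ with $\operatorname{cap}S=c_0$.*

### Previous results

Stahl stated Theorem 2 in [8, 9]. Komlov [4, §2] pointed out that both versions of Stahl's proof use the false claim that every logarithmic potential is continuous outside a polar set. He posed Theorem 2 as an open problem [4, Question 1].

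For finite $E$, Theorem 1 was proved by Perevoznikova and Rakhmanov [6]; see [1, §3]. For polar $E$, the only proof I know is Komlov's. It rests on thirteen auxiliary results, which use the separation of components of compact sets by Jordan curves, the Riemann and Carathéodory mapping theorems, and a distortion theorem. It thickens $E$, takes a double Hausdorff limit, and treats the case $c_0=0$ by a separate topological argument.

### What is new

The first contribution is a short proof of Theorem 1 (§§2–3). We choose the sets of a minimizing sequence to be minimal under inclusion. Away from $E$, such a set cannot meet a disc without meeting its boundary circle. An elementary polynomial inequality then bounds the capacity of the Hausdorff limit. The proof never examines the components of an admissible set. It needs no mapping theorem, no thickening of $E$, and no separate case $c_0=0$.

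The second contribution is a proof of Theorem 2 (§4), which answers Komlov's Question 1. Section 4 is not needed for Theorem 1.

Several ideas come from earlier work. Taking a Hausdorff limit of a minimizing sequence is the plan of [6] and [4]. Superfluous components are removed by monodromy in [2, §6.1] and [4]. That thickness of sets makes capacity continuous is a known principle; see [3]. Lemma 2 below is the classical circular projection argument associated with Beurling and with Leja's polynomial lemma [5]. No result from these papers is used.

### Standard facts

Write $\|p\|_K=\max_K|p|$. We use the following facts from Ransford's textbook [7], in which $K$ is a nonempty compact subset of $\mathbb C$.

* **(A)** $\operatorname{cap}K=\inf\|p\|_K^{1/\deg p}$, taken over nonconstant monic polynomials $p$. The infimum is unchanged if the zeros of $p$ must lie in $K$ [7, Theorems 5.5.2, 5.5.4]. In particular, filling in the bounded components of $\mathbb C\setminus K$ does not change the capacity.
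* **(B)** A $1$-Lipschitz map does not increase capacity, and a segment of length $\ell$ has capacity $\ell/4$ [7, Theorem 5.3.1, Corollary 5.2.4].
* **(C)** Let $E$ be a polar compact set. Then $\operatorname{cap}K$ is the supremum of the capacities of the compact subsets of $K\setminus E$ [7, Theorems 5.1.2, 5.1.4]. Also, $D\setminus E$ is connected for every domain $D$ [7, Theorem 3.6.3].

## 2. Two lemmas about circles

Call an admissible set *irreducible* if no proper subset of it is admissible. By Zorn's lemma, every admissible set contains an irreducible one. Indeed, the complements of a chain of admissible sets are nested domains. The continuations of $f$ to these domains agree by the identity theorem, so the intersection of the chain is admissible.

**Lemma 1.** *Let $K$ be irreducible and let $\Delta$ be a closed disc in $\widehat{\mathbb C}$. Suppose that the germ of $f_K$ at some point of $\Delta\setminus K$ extends to a meromorphic function $h$ on a neighbourhood of $\Delta$. If $K$ meets $\Delta$, then $K$ meets the circle $\partial\Delta$.*

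*Proof.* Let $D=\widehat{\mathbb C}\setminus K$ and suppose that $\partial\Delta\subset D$. Any point of $\Delta\cap D$ can be joined to $\partial\Delta$ by a path in $D$, and this path stays in $\Delta$ until it first hits $\partial\Delta$. So $\Delta\cap D$ is connected, and $h=f_K$ on it by the identity theorem. Thus $f_K$ and $h$ together continue $f$ to the domain $D\cup\operatorname{int}\Delta=D\cup\Delta$. Hence $K\setminus\Delta$ is admissible, and irreducibility gives $K\cap\Delta=\varnothing$. ∎

For $0<d<r$ put
$$\kappa(d,r)=\frac{\sqrt r+\sqrt d}{\sqrt r-\sqrt d}.$$
For fixed $r$, this tends to $1$ as $d\to0$.

**Lemma 2.** *Suppose that a compact set $K$ meets every circle $|z-a|=t$ with $d\le t\le r$. Then every monic polynomial $p$ of degree $m$ satisfies*
$$|p(a)|\le\kappa(d,r)^m\,\|p\|_K .$$

*Proof.* Write $p(z)=\prod_j(z-z_j)$ and put $q(t)=\prod_j(t-|z_j-a|)$. Then $|q(0)|=|p(a)|$, and $|q(|z-a|)|\le|p(z)|$ by the triangle inequality. So $|q|\le\|p\|_K$ on $[d,r]$. The polynomial
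$$\zeta^m\,q\Big(\frac{r+d}{2}-\frac{r-d}{4}\big(\zeta+\zeta^{-1}\big)\Big)$$
is therefore bounded by $\|p\|_K$ on the unit circle, and hence in the unit disc. At $\zeta=1/\kappa(d,r)$ its value is $\kappa(d,r)^{-m}q(0)$. ∎

## 3. Proof of Theorem 1

Steps 1 and 2 apply to any germ $f$. We may assume that the empty set is not admissible.

**Step 1: a bounded minimizing sequence.** Choose $R>0$ such that $f$ is meromorphic on a neighbourhood of $\{|z|\ge R\}\cup\{\infty\}$. The disc $|z|\le R$ is admissible, so $c_0<\infty$. Choose irreducible sets $K_n$ with $\operatorname{cap}K_n\to c_0$, and write $f_n=f_{K_n}$.

Let $\rho_n=\max_{K_n}|z|$, and suppose that $\rho_n>R$. For $R\le t\le\rho_n$, apply Lemma 1 with $\Delta=\{|z|\ge t\}\cup\{\infty\}$ and $h=f$. It shows that $K_n$ meets the circle $|z|=t$. So the image of $K_n$ under $z\mapsto|z|$ contains $[R,\rho_n]$, and (B) gives $\rho_n\le R+4\operatorname{cap}K_n$. Thus all the $K_n$ lie in one disc $|z|\le\rho$.

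**Step 2: the limit.** The nonempty compact subsets of this disc form a compact space in the Hausdorff metric $d_H$. After passing to a subsequence, there is a nonempty compact set $K$ with
$$\delta_n:=d_H(K_n,K)\to0 .$$
Let $D$ be the component of $\widehat{\mathbb C}\setminus K$ containing $\infty$, and put $S=\widehat{\mathbb C}\setminus D$.

Exhaust $D$ by increasing subdomains that contain $\infty$ and have closure in $D$. Each of them misses $K_n$ for large $n$, so $f$ extends to it. These extensions agree by the identity theorem, so $S$ is admissible. By (A), $\operatorname{cap}S=\operatorname{cap}K$. It remains to prove that
$$\operatorname{cap}K\le c_0. \tag{1}$$

**Step 3: the capacity bound.** Let $F$ be a nonempty compact subset of $K\setminus E$. Fix $0<d<r<\operatorname{dist}(F,E)$, and take $n$ so large that $\delta_n\le d$. For $a\in F$ and $d\le t\le r$, the disc $\Delta=\{|z-a|\le t\}$ meets $K_n$ and misses $E$.

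We claim that $K_n$ meets $\partial\Delta$. This is clear if $\Delta\subset K_n$. Otherwise pick a point of $\Delta\setminus K_n$. By (C), it can be reached from $\infty$ by a path avoiding $K_n\cup E$. So the germ of $f_n$ at this point continues along every path avoiding $E$. By the monodromy theorem it extends to a neighbourhood of $\Delta$, and Lemma 1 proves the claim.

Lemma 2 now gives $\|p\|_F\le\kappa(d,r)^{\deg p}\|p\|_{K_n}$ for every monic $p$. By (A),
$$\operatorname{cap}F\le\kappa(d,r)\operatorname{cap}K_n .$$
Let $n\to\infty$ and then $d\to0$ to get $\operatorname{cap}F\le c_0$. By (C), this proves (1) and Theorem 1. ∎

## 4. Proof of Theorem 2

Keep Steps 1 and 2. We must prove (1) without the monodromy theorem. Instead, an earlier continuation $f_j$ will serve as the function $h$ when we apply Lemma 1 to a later set $K_n$. We may assume that $\operatorname{cap}K>0$.

**Auxiliary functions.** Fix $c_0<b<c$. By (A), after dropping finitely many $n$, we can choose monic polynomials $p_n$ of degree $m_n\ge1$, with all zeros in $K_n$, such that $\|p_n\|_{K_n}\le b^{m_n}$. Put
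$$u_n=\max\Big(0,\ \frac1{m_n}\log|p_n|-\log c\Big).$$
Each $u_n$ is continuous and subharmonic on $\mathbb C$. For large $|z|$ it is harmonic and equals $\log(|z|/c)+o(1)$. Since $K$ and the zeros of $p_n$ lie in the disc $|z|\le\rho$,
$$u_n\le M:=\max\big(0,\log(2\rho/c)\big)\quad\text{on }K .$$

Since $b<c$, we can choose $r_n>0$ such that $u_n(z)=0$ whenever $\operatorname{dist}(z,K_n)\le r_n$. Then choose $d_n\in(0,r_n)$ with $b\,\kappa(d_n,r_n)\le c$. As $\delta_n\to0$, we may pass to a subsequence for which
$$\delta_n\le d_j\quad\text{whenever } j<n. \tag{2}$$

Call a set $I$ of indices *coherent at $z$* if the functions $f_n$, $n\in I$, are all defined near $z$ and have the same germ there. The empty set is coherent at every point.

**Claim.** *If $a\in K$ and $I$ is coherent at $a$, then $u_n(a)>0$ for at most one $n\in I$.*

Let $j<n$ belong to $I$, and suppose that $u_j(a)>0$. Then $\operatorname{dist}(a,K_j)>r_j$. So for $d_j\le t\le r_j$, the function $f_j$ extends the germ of $f_n$ at $a$ to a neighbourhood of the disc $|z-a|\le t$. This disc meets $K_n$ by (2), and by Lemma 1 so does its boundary circle. Lemma 2 gives
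$$|p_n(a)|^{1/m_n}\le b\,\kappa(d_j,r_j)\le c .$$
Thus $u_n(a)=0$, which proves the Claim.

**Summing over coherent sets.** Fix $N\ge1$. For $z\in\mathbb C$ define
$$w(z)=\max\Big\{\sum_{n\in I}u_n(z)\ :\ I\subset\{1,\dots,N\}\text{ is coherent at }z\Big\}.$$
By the Claim, $w\le M$ on $K$. On $|z|>\rho$ all the $f_n$ coincide, so $w=u_1+\dots+u_N$ there.

The function $w$ is continuous and subharmonic on $\mathbb C$. To see this, fix $a\in\mathbb C$ and let $J=\{n\le N: a\notin K_n\}$. Take an open disc $B$ about $a$ so small that it misses $K_n$ for $n\in J$, and $u_n=0$ on $B$ for the other $n\le N$. On $B$, only subsets of $J$ are needed in the maximum. By the identity theorem, a subset of $J$ is coherent either at every point of $B$ or at none. So on $B$, the function $w$ is the maximum of a fixed finite family of continuous subharmonic functions.

**Conclusion.** Let $g$ be the Green function of $D$ with pole at $\infty$. It is positive and harmonic on $D\setminus\{\infty\}$, and
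$$g(z)=\log|z|-\log\operatorname{cap}K+o(1)\qquad(z\to\infty)$$
by [7, Theorem 5.2.1]. Hence $w-Ng$ is subharmonic on $D\setminus\{\infty\}$ and extends harmonically across $\infty$, with value $N\log(\operatorname{cap}K/c)$ there. Its upper limit at each point of $\partial D\subset K$ is at most $M$. The maximum principle gives
$$N\log\frac{\operatorname{cap}K}{c}\le M .$$
Since $M$ does not depend on $N$, it follows that $\operatorname{cap}K\le c$. As $c>c_0$ was arbitrary, this proves (1) and Theorem 2. ∎
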